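# THE CRITICAL DENSITY OF THE PLANAR THRESHOLD-TWO CONTACT PROCESS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** In the threshold-two contact process on $\mathbb Z^2$, a healthy site with at least two infected neighbors becomes infected at rate 1, and infected sites recover at rate $\mu$. Sites are initially infected independently with probability $p$. The critical value of $p$ was known to be positive and to vanish as $\mu\to0$. It is shown here to be of exact order $\mu^{3/2}$. Well below this value the infection decays as a power of time, and for $p=\mu^\kappa$ the exponent tends to $\kappa-1/2$. If infection requires one horizontal and one vertical infected neighbor, the critical density is of order $\mu$ instead.

## 1 Introduction

This paper determines how much initial infection the threshold-two contact process on the square lattice needs in order to survive. The process is as follows. Each site of $\mathbb Z^2$ carries a Poisson process of *attempts*, of rate 1, and a Poisson process of *recoveries*, of rate $\mu$. At an attempt the site becomes infected if at least two of its four neighbors are infected. At a recovery it becomes healthy. At time zero each site is infected with probability $p$, and these sites are called *seeds*. All this randomness is independent. Write $\eta_t$ for the infected set at time $t$; see [Li] for the construction. Following [FS], define the critical density by
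$$p_c(\mu)=\sup\{p:\ \mathbf P(0\in\eta_t)\to0\ \text{ as } t\to\infty\}.$$

One reason to study the process is that it is a basic model of growth with sexual reproduction. Another is that it is two-neighbor bootstrap percolation with recovery added. Without recovery, any positive density fills the lattice [En], and one would like to know how much recovery this can withstand.

In three or more dimensions the critical density is zero for all small $\mu$. This is due to Chen [Ch2]; see also Olesker-Taylor and Stauffer [OS]. The plane is different. There Chen [Ch1] proved that $p_c(\mu)>0$ for every $\mu>0$, while Hartarsky and Toninelli [HT] and Olesker-Taylor and Stauffer [OS] proved survival for $\mu$ small in terms of $p$, so that $p_c(\mu)\to0$. These results leave open the rate at which $p_c$ vanishes. The main theorem gives it up to a constant factor.

**Theorem 1.1** *There are positive constants $c,C,\mu_0$ such that the following hold for $\mu\le\mu_0$.*

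*(i) If $p\le c\mu^{3/2}$, then almost surely each site is healthy from some time on.*

*(ii) If $p\ge C\mu^{3/2}$, then $\liminf_{t\to\infty}\mathbf P(0\in\eta_t)\ge1-C\mu\log(1/\mu)$.*

*In particular, $c\mu^{3/2}\le p_c(\mu)\le C\mu^{3/2}$.*

Slow decay of the density in models of this kind has been studied numerically and heuristically in [LOFJ]. The next theorem proves a power law and identifies the exponent.

**Theorem 1.2** *Fix $\kappa>3/2$ and let $p=\mu^\kappa$. As $\mu\to0$, both the lower and the upper limit, as $t\to\infty$, of $-\log\mathbf P(0\in\eta_t)/\log t$ converge to $\kappa-1/2$.*

Under the *modified rule*, an attempt succeeds only if the site has both a horizontal and a vertical infected neighbor. In bootstrap percolation this change affects only the constant in the threshold [Ho]. With recovery it changes the exponent.

**Theorem 1.3** *For the modified rule, Theorem 1.1 holds with $\mu$ in place of $\mu^{3/2}$.*

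I do not know whether $p_c(\mu)/\mu^{3/2}$ converges, or what happens at $p=p_c(\mu)$.

Here is a heuristic account of the exponent $3/2$. Put $\sigma=1/\mu$, the lifetime of a seed. A droplet that grows to side $n$ by reaching seeds one after another takes time about $n^2$. It can therefore do so until $n\approx\sqrt\sigma$, and each seed it uses has about $\sqrt\sigma$ possible positions. So a square of side $\ell$ forms with probability about $\beta^\ell$, where $\beta=p\sqrt\sigma$. Once formed, it lasts for time about $\sigma^\ell$. A much larger droplet, of side $n$, can then use squares with $\sigma^\ell=n^2$ in place of seeds. Finding one on its top and one on its right adds $\ell$ to its side and has probability about $(n\beta^\ell)^2=(\sigma\beta^2)^\ell$. This improves on $\beta^\ell$ exactly when $\beta>\mu$, that is, when $p>\mu^{3/2}$. The improvement can then be repeated until growth costs nothing.

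Several ingredients have earlier sources. Playing the rarity of a local structure against the time for which it stores infection goes back at least to the treatment of high-degree vertices in [Pe]. Growing a droplet by means of long-lived boxes of logarithmic side is the method of [OS]. Section 2 uses a real-time version of the merging rectangles of [AL] and the hierarchies of [Ho]. Lemma 3.3 adapts Toom's argument [To], in the form given in [BS] and [Ga]. The new points are a count of growth histories that is exact in the power of $\mu$, and the self-improving estimate of Section 4.

Some conventions. Distance means $\ell^1$ distance unless stated otherwise. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. An event is *increasing* if it is preserved by adding seeds, adding attempts and deleting recoveries. Harris' inequality [Ha] says that increasing events are positively correlated. A site outside a rectangle has at most one neighbor in it, so the process started inside a rectangle stays there.

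Section 2 bounds growth from above. Section 3 shows how squares form and persist. Section 4 proves Theorems 1.1 and 1.2, and Section 5 treats the modified rule.

## 2 Low density

Fix $\mu\le1$ and keep only the seeds in some finite box. No estimate will depend on the box. The *size* $s(R)$ of a rectangle is its number of rows plus its number of columns. A *direction* is one of the four unit vectors. Put $h_e(R)=\max_{x\in R}x\cdot e$, so that
$$\sum_e h_e(R)=s(R)-2. \tag{1}$$

Group the seeds into *clusters* as follows. Each cluster *owns* some infected sites, and one of its seeds is its *leader*. At the start, each seed is a cluster that owns and leads itself. Whenever two clusters own sites within distance 2 of each other, they merge at once. Simultaneous mergers are carried out one pair at a time in a fixed order, and the intermediate sets count as clusters too. All infected neighbors of a site are thus owned by one cluster, and if the site becomes infected it is given to that cluster.

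Let $R(K)$ be the smallest rectangle containing the cluster $K$, and put $s(K)=s(R(K))$. Everything that $K$ owns lies in $R(K)$. At a merger, the leader of the cluster of larger size leads the union, and the other cluster is *absorbed*. Here and below, ties are broken by a fixed rule. Let $\tau(x)$ be the time at which the seed $x$ ceases to be a leader.

**Theorem 2.1** *There is an absolute constant $C_1$ such that, if $C_1p\sigma^{3/2}\le1/2$, then for every site $x$ and every $s$,*
$$\mathbf P(x\text{ ever leads a cluster of size }s)\le2\,(C_1p\sqrt\sigma)^{s/2}.$$

The proof occupies the rest of this section. The first step is a bound on lifetimes. Put $T(m,n)=4mn^2(3\sigma)^m$.

**Lemma 2.2** *Condition on the seeds. Let $x_1,\dots,x_k$ be distinct seeds, and let $R_i$ be a rectangle with side lengths $m_i$ and $n_i$, in either order. Let $\zeta_i$ be the first time at which $x_i$ is not the leader of a cluster that lies in $R_i$ and owns at least one site. Then*
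$$\mathbf E\exp\sum_i\frac{\zeta_i}{T(m_i,n_i)}\le2^k .$$

*Proof:* Consider one index and drop it from the notation. By symmetry, suppose that $R$ has $n$ rows of $m$ sites. Put $g(j)=\sum_{i=1}^j(3\sigma)^{m-i+1}$ and $G=g(m)\le2(3\sigma)^m$. Before time $\zeta$, let $K$ be the cluster led by $x$. Suppose that the highest row in which it owns sites is the $r$th row of $R$, and that it owns $j$ sites there. Define
$$\Psi=g(j)+(r-1)G+nG\,|R\setminus K| ,$$
and put $\Psi=0$ from time $\zeta$ on. Then $0\le\Psi\le mn^2G\le T/2$.

A merger cannot increase $\Psi$. Indeed, either it occurs at time $\zeta$, or it lowers the last term by at least $nG$, while the first two terms always add up to at most $nG$.

The cluster cannot infect a site above row $r$. A site that it infects in row $r$ must have an infected neighbor in that row. So $j$ increases at rate at most $2j$, and this raises $\Psi$ by $(3\sigma)^{m-j}$. Recoveries in row $r$ occur at rate $\mu j$, and each lowers $\Psi$ by at least $(3\sigma)^{m-j+1}$, also when it empties the row. The drift of $\Psi$ before $\zeta$ is therefore at most $-j(3\sigma)^{m-j}\le-1$. Hence $V=1+2\Psi/T$ lies in $[1,2]$ and has drift at most $-V/T$.

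Distinct leaders lead distinct clusters. Each infection or recovery affects only one cluster, apart from the mergers it triggers. Thus $\prod_iV_i(t)\,e^{(t\wedge\zeta_i)/T(m_i,n_i)}$ is a supermartingale, and Fatou's lemma gives the result. $\Box$

Now let $K$ be a cluster with leader $x$. Write $K=H_0\cup H_1\cup\dots\cup H_M$, where $H_0=\{x\}$ and $H_1,\dots,H_M$ are the clusters absorbed in turn by the cluster led by $x$. Let $t_l$ be the time at which $H_l$ is absorbed, and put $t_0=0$. For $l\ge1$, choose a site $y_l$ within distance 2 of $R(H_l)$ that is owned by the absorbing cluster at that merger.

**Lemma 2.3** *For each $l\ge1$ and each direction $e$, there are an index $\pi_e(l)<l$ and a lattice path from $R(H_{\pi_e(l)})$ to $y_l$ with the following properties. The scalar product with $e$ is nonincreasing along the path. Its sites after the first become infected, and are given to the cluster led by $x$, at increasing times in $(t_{\pi_e(l)},t_l]$.*

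*Proof:* Run backward from the merger with $H_l$, carrying a marked site that is initially $y_l$. On passing the infection of the marked site, move the mark to an infected neighbor whose scalar product with $e$ is at least as large. Such a neighbor exists, because two neighbors were infected and only one neighbor has a smaller product. On passing the merger with $H_i$, stop and put $\pi_e(l)=i$ if the marked site came from $H_i$. If this never happens, the mark ends at $x$, and $\pi_e(l)=0$. $\Box$

Only part of the history of a cluster will be recorded. A *diagram* is a finite rooted ordered tree in which each node $v$ carries a rectangle $R_v$, of size $s_v$, contained in the rectangle of its parent. The leaves carry distinct single sites. Each internal node $v$ is of one of two kinds.

- A *fork* has two children, both of size greater than $s_v/2$.
- A *spine* has at least two children, all of size at most $s_v/2$, and the first child is a leaf. Each later child $u$ carries a nonempty set $E_u$ of directions and a site $y_u\in R_v$ within distance 2 of $R_u$.

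For a later child $u$ of a spine and $e\in E_u$, the *$e$-predecessor* of $u$ is the last earlier sibling whose set contains $e$, or the first child if there is none. If $w$ is this predecessor, the *depth*
$$d_u^e=h_e(R_w)-y_u\cdot e$$
is required to be nonnegative. It is also required, for each $e$, that the last child whose set contains $e$ (or the first child, if there is none) has the same value of $h_e$ as $R_v$. For any node $v$, let $x_v$ be the site of the leaf reached from $v$ by always passing to the first child.

Each cluster $K$ has a diagram with root rectangle $R(K)$, defined by induction on $|K|$. A single seed gives a leaf. If some $H_l$ with $l\ge1$ has size greater than $s(K)/2$, take a fork whose children are the diagrams of $H_0\cup\dots\cup H_{l-1}$ and of $H_l$. The first of these clusters has size at least that of the second, since it absorbed it.

Otherwise take a spine. For each $e$, choose $l$ with $h_e(R(H_l))=h_e(R(K))$, and follow the sequence $l,\pi_e(l),\pi_e(\pi_e(l)),\dots$ down to 0. The children are the diagrams of the clusters met in these four sequences, in their original order. For $l\ge1$, the child for $H_l$ carries $y_l$ and the set of directions for which it was met. The depths are nonnegative by Lemma 2.3.

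In both cases $x_v$ is the leader of the cluster represented by $v$. Say that a diagram *occurs* if it is the diagram of some cluster.

Call a later child $u$ of a spine *sliding* if $E_u$ contains only vertical directions or only horizontal ones. For such a node, fix $e(u)\in E_u$ and write $d_u=d_u^{e(u)}$. Let $m_u$ be the side length of $R_u$ perpendicular to $e(u)$, and let $n_u$ be the other side length. Let $k_u$ be the distance, measured perpendicular to $e(u)$, from $y_u$ to the rectangle of its $e(u)$-predecessor. A tree with $N$ leaves has $N-1$ nodes that are children but not first children. These nodes have distinct sites $x_u$, and they include all sliding nodes.

**Lemma 2.4** *Consider a diagram with $N$ leaves and root size $s$.*

*(a)* $\displaystyle s+\sum_u\sum_{e\in E_u}d_u^e+\sum_{u\text{ sliding}}(m_u-1)\le2N$.

*(b) For each real $n>0$, at most $12N/n$ internal nodes have size at least $n$. Also $\prod_vs_v\le e^{13N}$.*

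*Proof:* (a) At a spine $v$, use (1) and telescope along predecessors to get
$$s_v-2=\sum_u\sum_{e\in E_u}\big(h_e(R_u)-y_u\cdot e-d_u^e\big),$$
where $u$ runs over the later children. Pick $y_u'\in R_u$ within distance 2 of $y_u$. The numbers $h_e(R_u)-y'_u\cdot e$ are nonnegative. Their sum over all four directions is $s_u-2$. For sliding $u$, their sum over $E_u$ is at most $n_u-1=s_u-2-(m_u-1)$. Moreover
$$(y_u'-y_u)\cdot\sum_{e\in E_u}e\le2. \tag{2}$$
The first child has size 2. So the sizes of the children add up to at least $s_v$ plus the children's terms in (a). At a fork they add up to more than $s_v$. Summing over internal nodes proves (a).

(b) Let $\phi(r)=r/(r+n)$. At each internal node $v$, the sum of $\phi(s_u)$ over the children is at least $2\phi(s_v/2)$. At a fork this holds because $\phi$ increases. At a spine it holds because $\phi(r)/r$ decreases, and the children have sizes at most $s_v/2$ adding up to at least $s_v$. Now
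$$2\phi(r/2)-\phi(r)=\frac{r^2}{(r+n)(r+2n)},$$
which is nonnegative, and at least $1/6$ when $r\ge n$. Summing over internal nodes bounds the number in question by $6N\phi(2)\le12N/n$. Integrating against $dn/n$ over $[1,\infty)$ shows that $\sum\log s_v$ over internal nodes is at most $12N$. The leaves contribute $N\log2$. $\Box$

A sliding node can be far from its predecessor only if the infection has time to travel there, and the later siblings must survive during that time. To quantify this, put $T_u=T(m_u,n_u)$ and
$$\Lambda_u=\sum_{u'}\frac1{T_{u'}},\qquad\theta_u=\frac{\min(1,\Lambda_u)}{2(d_u+1)} .$$
The sum is over $u$ and its later sliding siblings $u'$ with $e(u')=e(u)$.

**Lemma 2.5** *A diagram with $N$ leaves occurs with probability at most*
$$(2p)^N\exp\Big(-\frac15\sum_{u\text{ sliding}}\theta_uk_u\Big).$$

*Proof:* The leaves must be seeds, which has probability $p^N$. Condition on a set of seeds containing them, and let $\mathcal O$ be the event that the diagram occurs. With sums over sliding nodes, define
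$$X_0=\mathbf 1_{\mathcal O}\exp\sum_u\frac{\tau(x_u)}{T_u},\qquad X_e=\mathbf 1_{\mathcal O}\exp\sum_{u:\,e(u)=e}\Big(\theta_uk_u-\frac{\tau(x_u)}{T_u}\Big).$$
On $\mathcal O$, up to time $\tau(x_u)$ the seed $x_u$ leads a cluster that lies in $R_u$ and owns a site. So $\mathbf EX_0\le2^N$ by Lemma 2.2.

I claim that $\mathbf EX_e\le1$. By symmetry let $e$ point upward. For a spine $v$, list the children whose sets contain $e$ as $u_1,u_2,\dots$. Put $S_0=0$ and $S_i=\max(S_{i-1},\tau(x_{u_i}))$. These are stopping times. Give $u_i$ the *window* $I_{u_i}=(S_{i-1},S_i]$.

For a sliding child $u$ with $e(u)=e$, consider the strip of $d_u+1$ rows from the row of $y_u$ up to the top row of the predecessor's rectangle. Number the $k_u$ columns leading from that rectangle to $y_u$ by $1,\dots,k_u$. Define a counter $F_u$, starting at 0. While $F_u<k_u$, it increases by one whenever, during $I_u$, a site of the strip in column $F_u+1$ becomes infected and is given to the cluster led by $x_v$.

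The counter jumps at rate at most $d_u+1$. No two counters jump together, because different spines have different sites $x_v$, and the windows of one spine are disjoint. Since $(e^{\theta_u}-1)(d_u+1)\le\Lambda_u$, the process
$$\exp\sum_{u:\,e(u)=e}\big(\theta_uF_u(t)-\Lambda_u|I_u\cap[0,t]|\big)$$
is a supermartingale.

On $\mathcal O$, the path of Lemma 2.3 stays in the strip and is infected in order during $I_u$, so $F_u$ reaches $k_u$. On $\mathcal O$ we also have $S_i=\tau(x_{u_i})$, so exchanging the order of summation gives $\sum_u\Lambda_u|I_u|\le\sum_u\tau(x_u)/T_u$. Fatou's lemma now proves the claim.

The product of $X_0$ and the four $X_e$ is $\mathbf 1_{\mathcal O}\exp\sum_u\theta_uk_u$. Apply Hölder's inequality to its fifth root. $\Box$

*Proof of Theorem 2.1:* We sum Lemma 2.5 over diagrams with $N$ leaves and root size $s$ whose root is led by $x$. The *skeleton* of a diagram consists of the tree, the kinds of the nodes, the sets $E_u$, the depths, and the side lengths of all rectangles. It determines the numbers $\theta_u$.

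There are at most $C^N$ skeletons. Indeed, the tree has at most $2N$ nodes. There are at most $4N$ depths, with sum at most $2N$. For the side lengths, use $1\le e^{52N}\prod_vs_v^{-4}$ together with $\sum_{a,b\ge1}(a+b)^{-4}<1$.

Fix a skeleton, and place the children of each node $v$ inside $R_v$. A fork has at most $s_v^4$ placements. At a spine, the first child has at most $s_v^2$ positions. Place the later children in order. Given $y_u$, there are at most $13s_u^2$ positions for $R_u$. If $u$ is not sliding, its depths determine both coordinates of $y_u$. If $u$ is sliding, with $e(u)$-predecessor $w$, they determine one coordinate. The sum of $e^{-\theta_uk_u/5}$ over the other coordinate is at most
$$\min(s_v,\ s_w+10/\theta_u)\le21\,s_w(d_u+1)\,J_u,\qquad\text{where } J_u=\min\big(s_v,\max(1,1/\Lambda_u)\big).$$
Each node is a predecessor at most four times. By Lemma 2.4, all these factors other than the $J_u$ have product at most $C^N$.

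To bound $\prod J_u$, divide the sliding nodes into classes according to the parent $v$, the direction $e(u)$, and the pair $(m,n)=(m_u,n_u)$. For one class, write $T=T(m,n)$ and $A=mn\sqrt T$. If $s_v<A$, then $J_u\le A$ for every member. If $s_v\ge A$, note that the $i$th member from the end has $\Lambda_u\ge i/T$. Hence
$$J_u\le A\max(1,b/i),\qquad\text{where } b=\sqrt T/(mn).$$
Since $\prod_i\max(1,b/i)\le e^b$, such a class costs one extra factor $e^b$. By Lemma 2.4(b), the sum of $b$ over all classes with $s_v\ge A$ is at most
$$4\sum_{m,n\ge1}\frac{12N}{mn\sqrt T}\cdot\frac{\sqrt T}{mn}\le130N .$$
Finally, $A\le2s_u^4(3\sigma)^{m_u/2}$. Lemma 2.4(a) gives $\sum m_u\le(2N-s)+(N-1)$. Therefore
$$\prod_uJ_u\le C^N\prod_u\sigma^{m_u/2}\le C^N\sigma^{(3N-s)/2}. \tag{3}$$
The total contribution of these diagrams is thus at most $(C_1p\sigma^{3/2})^N\sigma^{-s/2}$. Sum over $N$, which is at least $s/2$ by Lemma 2.4(a). $\Box$

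## 3 Finite rectangles

From now on $\mu$ is smaller than a suitable absolute constant. The aim of this section is to show that a square of side $\ell$ forms with probability at least $(cp\sqrt\sigma)^\ell$, and then lasts for time about $(c\sigma)^\ell$. A large square is almost never completely infected, so a weaker notion of being full is needed. Put
$$\Delta=250,\qquad\epsilon=\Delta e^{\Delta}\mu,\qquad W=\lceil\log\sigma\rceil ,$$
and take $\mu$ small enough that $\epsilon<1/e$ and $W\ge44$.

*Slot* $j$ is the time interval $[j\Delta,(j+1)\Delta]$. *Round* $k$ consists of the slots $(k-1)W,\dots,kW-1$. A *cell* is a pair $(x,j)$ of a site and a slot. It is *struck* if $x$ has a recovery in slot $j$. It is *idle* if $x$ has no attempt in slot $j$. It is *bad* if $x$ is healthy at some time in slot $j$.

An *$n$-contour* is a finite set $\Gamma$ of cells, connected as a subset of $\mathbb Z^3$, whose numbers $a$ of struck cells and $b$ of idle cells satisfy
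$$a\ge n-1-2|\Gamma|/W,\qquad|\Gamma|\le32(a+b+1). \tag{4}$$
An $n$-contour is also an $n'$-contour for every $n'<n$. A contour *meets* a set of sites in given rounds if it contains a cell over that set in those rounds. The absence of contours from a given region is an increasing event.

A *scheme* is a finite tree of *stages*. A stage is a pair $(D,j)$, where $D$ is a finite set of sites, and it is identified with the set of cells $D\times\{j\}$. Each stage arises in one of four ways.

- It is *initial*, with no predecessor.
- It has the single predecessor $(D,j-1)$.
- It has the single predecessor $(D\setminus\{x\},j-1)$, where $x\in D$. The cell $(x,j)$ is then called *free*.
- It has two predecessors $(D_1,j-1)$ and $(D_2,j-1)$, where $D$ is the disjoint union of $D_1$ and $D_2$.

The last two are allowed only when $W$ divides $j$. The *past* of a stage is the union of that stage and all stages leading to it. Distinct stages are disjoint.

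Two sites $x,y\in D$, possibly equal, are *opposed* in $D$ if $x+e\notin D$ and $y-e\notin D$ for some direction $e$. A rectangle $R$ is *ready at round $k$* if there is a scheme with last stage $(R,kW-1)$ that satisfies two conditions.

**(S1)** For each initial stage $(D,j)$, all of $D$ is infected at time $j\Delta$ in the process started from the seeds in $R$.

**(S2)** For each stage $(D,j)$ and each opposed pair $x,y$ in $D$, no $(\|x-y\|_\infty+1)$-contour in the past of that stage contains both $(x,j)$ and $(y,j)$.

Readiness is an increasing event, and it depends only on the seeds and Poisson processes in $R$. Let $q(\ell)$ be the probability that a given square of side $\ell$ is ready at round $\ell^2$.

**Theorem 3.1** *There is an absolute constant $c_2>0$ such that, if $\exp(-\sigma^{1/8})\le p\le\mu^{3/4}$, then $q(\ell)\ge(c_2p\sqrt\sigma)^\ell$ for all $\ell\ge\sqrt\sigma$.*

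Three lemmas come first. They show that contours are rare, that readiness forces infection, and that ready rectangles can be joined.

**Lemma 3.2** *A given cell lies in an $n$-contour with probability at most $e^\Delta\epsilon^{n-1}$.*

*Proof:* At most $36^g$ connected sets of $g$ cells contain the given cell. For each of them there are at most $4^g$ choices of the struck and idle subsets. A choice satisfying (4) has probability at most
$$(\mu\Delta)^ae^{-\Delta b}=\epsilon^ae^{-\Delta(a+b)}\le\epsilon^{n-1}e^{2g}e^{\Delta-\Delta g/32},$$
because $\epsilon^{-1/W}\le e$. Since $144e^{2-\Delta/32}<1/2$, summing over $g\geq 1$ gives the bound. $\Box$

**Lemma 3.3** *If $R$ is ready at round $k$, $x\in R$, and the cell $(x,kW-1)$ is bad, then this cell lies in a 2-contour.*

*Proof:* Fix a scheme showing that $R$ is ready. Call a bad cell of the scheme a *source* if it is struck or free, and *inherited* otherwise. By (S1), all bad cells of initial stages are sources. If $(y,j)$ is inherited, then $y$ is healthy at time $j\Delta$, so $(y,j-1)$ is a bad cell of a predecessor stage. *Link* each inherited cell to this earlier cell. Also link any two adjacent bad cells of the same stage.

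Let $\rho$ range over the four vectors $(\pm1,\pm1)$. For a family $z=(z_\rho)$ of four sites, put $\mathrm{sp}(z)=\sum_\rho\rho\cdot z_\rho$. Call a set $\mathcal C$ of bad cells *tame at slot $j$* if the following holds. Whenever all four cells $(z_\rho,j)$ lie in $\mathcal C$, they lie in a set $\Gamma\subset\mathcal C$, connected by links and contained in slots up to $j$, such that
$$\mathrm{sp}(z)\le2\nu-2,\qquad|\Gamma|\le11\nu+5\omega-5\,\mathrm{sp}(z)-10. \tag{5}$$
Here $\nu$ is the number of sources in $\Gamma$, and $\omega$ is the number of its cells in slots before $j$ that are struck or idle.

First observe that

($*$) *if $\mathrm{sp}(z)\ge2(n-1)\ge0$, then such a set $\Gamma$ is an $n$-contour.*

To see this, note that $\Gamma$ meets a connected set of stages in the tree. Each stage has at most one free cell, and stages with free cells are at least $W$ apart in the tree. So the number $f$ of free cells in $\Gamma$ is at most $1+2|\Gamma|/W$. Since $\nu\le a+f$, the first inequality of (5) gives the first inequality of (4). The second gives $|\Gamma|\le16a+5b+1+22|\Gamma|/W$. As $W\ge44$, this implies the rest of (4).

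I now show, by induction over the stages, that for every stage $(D,j)$, each link-component of the bad cells in its past is tame at slot $j$. There are three steps.

(A) A single source in slot $j$ is tame, with $\Gamma$ equal to that cell.

(B) Let $\mathcal C'$ be a component for a predecessor stage $(D',j-1)$. Then $\mathcal C'$, together with the inherited cells in slot $j$ that are linked to it, is tame at slot $j$.

Indeed, the cells of $\mathcal C'$ in slot $j-1$ include no opposed pair $y,y'$ of $D'$. Otherwise let $z_\rho$ be whichever of $y,y'$ has the larger product with $\rho$, making sure that both are used. Then $\mathrm{sp}(z)=2\|y-y'\|_\infty$, and ($*$) contradicts (S2). Consequently there are a horizontal direction $e$ and a vertical direction $e'$ such that $y+e\in D'$ and $y+e'\in D'$ for every $(y,j-1)\in\mathcal C'$. Put $\rho^*=e+e'$.

Now take four inherited cells $(z_\rho,j)$ linked to $\mathcal C'$, and put $y=z_{\rho^*}$. Suppose first that $(y,j-1)$ is struck or idle. Apply tameness of $\mathcal C'$ to the same four sites and add the cells $(z_\rho,j)$. This adds at most four cells and raises $\omega$ by at least one, so (5) holds.

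Suppose instead that $(y,j-1)$ is neither struck nor idle. Then $y$ was healthy throughout slot $j-1$, and an attempt at $y$ failed. So one of the cells $(y+e,j-1)$ and $(y+e',j-1)$ is bad, and it belongs to $\mathcal C'$. Replace $z_{\rho^*}$ by the site of this cell, which raises $\mathrm{sp}$ by one. Apply tameness of $\mathcal C'$ to the new family, and add $(y,j-1)$ and the cells $(z_\rho,j)$. At most five cells are added, so (5) holds again.

(C) Suppose that disjoint sets $\mathcal C_1$ and $\mathcal C_2$ are tame at slot $j$ and contain linked cells $(y_1,j)$ and $(y_2,j)$ respectively. Then their union is tame.

If all four cells $(z_\rho,j)$ lie in one of the two sets, there is nothing to prove. Otherwise define $z^i$ from $z$ by replacing with $y_i$ each site whose cell is not in $\mathcal C_i$. Since $\sum\rho=0$,
$$\mathrm{sp}(z^1)+\mathrm{sp}(z^2)=\mathrm{sp}(z)+\sum_{\rho:\,(z_\rho,j)\in\mathcal C_1}\rho\cdot(y_2-y_1)\ge\mathrm{sp}(z)-2 .$$
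The sets $\Gamma_i$ for $z^i$ are disjoint and contain $(y_i,j)$. Their union is therefore connected, and adding their inequalities gives (5).

Every component that reaches slot $j$ is obtained by joining sets as in (A) and (B) along links in slot $j$. So (C) completes the induction.

Finally, apply tameness at the last stage with all four sites equal to $x$. By ($*$), the resulting set $\Gamma$ is a 1-contour, and by (5) it contains a source. If this source is struck, then $a\ge1$. If it is free, it lies in a slot at most $(k-1)W$, so $|\Gamma|\ge W$. In either case $\Gamma$ is a 2-contour. $\Box$

**Lemma 3.4** *(a) A ready rectangle with shorter side $n$ remains ready for as long as no $n$-contour meets it.*

*(b) Let $R_1$ and $R_2$ be rectangles with all sides at least $w$. Suppose that $R_2$ lies directly above $R_1$, with no gap, and that they have at least $w$ columns in common. Let $R$ be the smallest rectangle containing both, and let $n$ be the shorter side of $R_1$. Suppose that both are ready at round $|R_1|$. Suppose also that in rounds $|R_1|+1,\dots,|R|$, no $n$-contour meets $R_1$ and no $w$-contour meets $R\setminus R_1$. Then $R$ is ready at round $|R|$. The same holds with rows and columns interchanged.*

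*Proof:* Opposed sites of a rectangle lie on opposite sides of it. This gives (a).

For (b), join the two schemes at the start of round $|R_1|+1$. Then add the missing sites of $R$, one per round, and wait if time is left. Let $I$ be the set of common columns. Add the sites row by row, moving away from the interface of $R_1$ and $R_2$, and within each row moving away from $I$. Every intermediate set $D$ then has rows and columns that are intervals, and each of its rows covers $I$.

Any opposed pair $x,y$ in $D$ has $\|x-y\|_\infty\ge w-1$. For a horizontal pair this holds because the rows cover $I$. For a vertical pair, let $x$ be the top of its column and $y$ the bottom of its column. Then $x$ is no lower than the top row of $R_1$, and $y$ is no higher than the bottom row of $R_2$. If the column of $x$ meets $R_2$, then $x$ is in the top row of $R$, and the bound follows. The same goes if the column of $y$ meets $R_1$. In the remaining case, $x$ and $y$ lie on opposite sides of $I$.

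If both sites are in $R_1$, they are opposed in $R_1$, so $\|x-y\|_\infty\ge n-1$. Otherwise one of them is in $R\setminus R_1$. In both cases the hypotheses give (S2). $\Box$

*Proof of Theorem 3.1:* Suppose first that $\sqrt\sigma\le\ell\le3\sqrt\sigma$, and let $Q=[1,\ell]^2$. Choose $n_0\in\{1,2\}$ with the parity of $\ell$. Put $n_i=n_0+2i$, and define $r$ by $n_r=\ell$. Layer 0 is $[1,n_0]^2$, and layer $i\geq 1$ is $[1,n_i]^2\setminus[1,n_{i-1}]^2$. Let $I_i=[(i-1)\Delta\ell,\,i\Delta\ell]$ for $1\le i\le r+1$. These intervals end by time $\Delta\ell^2$. Call a seed *durable* if it has no recovery up to that time. Require the following.

- Layer 0 consists of durable seeds.
- For $1\le i\le r$, each of the segments $[1,n_{i-1}]\times\{n_i\}$ and $\{n_i\}\times[1,n_{i-1}]$ contains a durable seed.
- For $1\le i\le r$, layer $i$ has no recovery during $I_i\cup I_{i+1}$. The square $Q$ has no recovery during $I_{r+1}$.

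Since $\mu\ell^2\le9$, a site is a durable seed with probability at least $cp$. Since $p\ell\le1$, a segment of $n\le\ell$ sites contains one with probability at least $cpn$. The third requirement concerns a space-time volume of at most $C\ell^3$, so it has probability at least $c^\ell$. By Harris' inequality, all three hold with probability at least
$$c^\ell\,p^{n_0^2}\prod_{i<r}(cpn_i)^2\ \ge\ c^\ell p^{\ell+2}(\ell-2)!\ \ge\ p^2(cp\sqrt\sigma)^\ell .$$

Condition on seeds and recoveries meeting these requirements. If layer $i-1$ is infected throughout $I_i$, then the at most $4\ell$ sites of layer $i$ can be infected one at a time. First comes the site between the upper seed and the previous layer, then the two rows above the previous layer. The two columns are handled in the same way, and the corner comes last. By Markov's inequality, the attempts accomplish this within $I_i$ with probability at least $1/2$.

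During $I_{r+1}$, the rest of $Q$ fills from its top row and right column. The time this takes is at most the maximum, over at most $4^\ell$ monotone paths, of a sum of at most $2\ell$ independent unit exponentials. So it exceeds $\Delta\ell$ with probability at most $16^\ell e^{-\Delta\ell/2}<1/2$.

Thus $Q$ is completely infected at the start of slot $(r+1)\ell$ with probability at least $p^2(cp\sqrt\sigma)^\ell$. Take this as an initial stage and wait until round $\ell^2$. By Lemma 3.2, with probability at least $1/2$ no $\ell$-contour meets $Q$ up to that round. Harris' inequality gives
$$q(\ell)\ge p^2(c_3p\sqrt\sigma)^\ell\qquad\text{for }\sqrt\sigma\le\ell\le3\sqrt\sigma, \tag{6}$$
where $c_3$ is an absolute constant.

Now let $L>3\sqrt\sigma$. Put $\ell_1=\lceil L/2\rceil$, $\ell_2=\lfloor L/2\rfloor$ and $w=\lceil L^{1/4}\rceil$. Consider the squares
$$Q_1=[1,\ell_1]^2,\qquad Q_2=[\ell_1+1,L]^2,\qquad Q_3=[1,w]\times[\ell_1+1,\ell_1+w].$$
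Suppose that $Q_1$ and $Q_2$ are ready at rounds $\ell_1^2$ and $\ell_2^2$, and that $Q_3$ consists of seeds. Suppose also that no $w$-contour meets $[1,L]^2$ in the first $L^2$ rounds. This last event has probability at least $1-L^4We^\Delta\epsilon^{w-1}\ge1/2$.

By Lemma 3.4, we may join $Q_3$ to $Q_1$. The resulting rectangle has $w$ rows in common with $Q_2$, so we may then join $Q_2$ to it. Hence $[1,L]^2$ is ready at round $L^2$, and
$$q(L)\ge\tfrac12\,p^{w^2}q(\ell_1)\,q(\ell_2). \tag{7}$$

Put $B=20\log(1/p)$ and $\lambda=1-\log(c_3p\sqrt\sigma)$. I claim that $-\log q(L)\le\lambda L-B\sqrt L$ for all $L\ge\sqrt\sigma$. For $L\le3\sqrt\sigma$ this follows from (6), because $\log(1/p)\le\sigma^{1/8}$. For larger $L$ it follows from (7) by induction, because $\sqrt{\ell_1}+\sqrt{\ell_2}\ge1.3\sqrt L$ and $w^2\le4\sqrt L$. The theorem follows with $c_2=c_3/e$. $\Box$

## 4 Proofs of Theorems 1.1 and 1.2

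Put $\beta=\liminf_{\ell\to\infty}q(\ell)^{1/\ell}$. The self-improvement described in the introduction takes the following form. In this section, $o(1)$ refers to large lengths or times, with $\mu$ and $p$ fixed.

**Lemma 4.1** *If $\beta>\epsilon$, then $\beta=1$. Moreover, the probability that the origin lies in a square that is ready at round $k$ then tends to 1 as $k\to\infty$.*

*Proof:* Fix $M$ with $M\log(1/\epsilon)>2$. Let $n$ be large and let $M\log n\le\ell\le3M\log n$. In each of the bands
$$[1,n]\times[n+1,n+\ell]\qquad\text{and}\qquad[n+1,n+\ell]\times[1,n+\ell],$$
fix $\lfloor n/\ell\rfloor$ disjoint squares of side $\ell$. Let $\mathcal E(n,\ell)$ be the increasing event that the following hold.

- One of the squares in the first band is ready at round $n^2$.
- One of the squares in the second band is ready at round $n(n+\ell)$.
- In rounds $n^2+1,\dots,(n+\ell)^2$, no $\ell$-contour meets the bands and no $n$-contour meets $[1,n+\ell]^2$.

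Suppose that this event holds and that $[1,n]^2$ is ready at round $n^2$. Then Lemma 3.4 shows that $[1,n+\ell]^2$ is ready at round $(n+\ell)^2$, and that $[1,n]^2$ stays ready in the meantime.

By Lemma 3.2, the third condition fails with probability at most $n^{2+o(1)}\epsilon^\ell$, which tends to zero. The same bound applies to an $\ell$-contour meeting a given small square before round $(n+\ell)^2$. So by Lemma 3.4(a) and Harris' inequality, each small square is ready at the required round with probability at least $q(\ell)/2$. These events are independent for disjoint squares. Hence
$$\mathbf P(\mathcal E(n,\ell))\ge\big(1-n^{2+o(1)}\epsilon^\ell\big)\Big(1-e^{-\lfloor n/\ell\rfloor q(\ell)/2}\Big)^2. \tag{8}$$

Since $\beta>\epsilon$, we can choose $M$ so that in addition $\gamma=M\log(1/\beta)<2$. For $\ell=\lceil M\log n\rceil$ we have $q(\ell)\ge n^{-\gamma-o(1)}$. Then (8) gives
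$$\mathbf P(\mathcal E(n,\ell))\ge\exp\Big(-\Big(\frac{2(\gamma-1)^+}{M}+o(1)\Big)\ell\Big).$$
Start from a fixed large $n$ with $q(n)>0$, and let $L$ be much larger. Take steps $n\to n+\lceil M\log n\rceil$ until $L-n\le2\lceil M\log L\rceil$. Then take one last step to $L$. For large $L$ this step is in the permitted range, and by (8) its probability is at least $L^{-O(1)}$. Harris' inequality gives
$$q(L)\ge\exp\Big(-\Big(\frac{2(\gamma-1)^+}{M}+o(1)\Big)L\Big).$$
By the definition of $\beta$, this means that $\gamma\le2(\gamma-1)^+$. The only solution in $[0,2)$ is $\gamma=0$. Thus $\beta=1$.

Now take $M=4/\log(1/\epsilon)$ and $\ell=\lceil M\log n\rceil$. Since $\beta=1$, we have $q(\ell)=n^{-o(1)}$. By (8), the event $\mathcal E(n,\ell)$ fails with probability at most $n^{-2+o(1)}$, which is summable in $n$. By Harris' inequality, with positive probability a fixed large square is ready and all subsequent steps succeed. On this event, at every large round $k$ some square $[1,n(k)]^2$ is ready, and $n(k)\to\infty$.

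Translation by $(1,1)$ is ergodic. So almost surely the same happens with the corner $(1,1)$ replaced by $(-m,-m)$ for some $m\ge0$. These squares eventually contain the origin. $\Box$

*Proof of Theorem 1.1:* (i) Suppose that $C_1p\sigma^{3/2}\le1/2$, and put $\delta=C_1p\sqrt\sigma<1$. First keep only the seeds in a finite box. If the origin is infected at some time after $t$, it is then owned by a cluster $K$ with $0\in R(K)$. Fix an integer $\ell$.

If $s(K)>2\ell$, apply Theorem 2.1 to each possible leader and size. If $s(K)\le2\ell$, there are at most $(2\ell)^6$ choices of $R(K)$ and its leader, and the shorter side of $R(K)$ is at most $\ell$. Apply Lemma 2.2 to each choice. Together these give
$$\mathbf P(0\in\eta_{t'}\text{ for some }t'\ge t)\le\sum_{s>2\ell}8s^2\delta^{s/2}+2(2\ell)^6\exp\Big(-\frac{t}{16\ell^3(3\sigma)^\ell}\Big).$$
The bound does not depend on the box. An infection at a finite time depends on only finitely many seeds, so the bound holds with all seeds present. Take $\ell=\lfloor(1-\varepsilon)\log t/\log(3\sigma)\rfloor$, where $\varepsilon>0$ is arbitrary. We obtain
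$$\mathbf P(0\in\eta_{t'}\text{ for some }t'\ge t)\le t^{-\alpha+o(1)},\qquad\alpha=\frac{\log\big(1/(C_1p\sqrt\sigma)\big)}{\log(3\sigma)}>0. \tag{9}$$
This proves (i).

(ii) By monotonicity, assume that $p=C\mu^{3/2}$ with $C=2\Delta e^\Delta/c_2$. Theorem 3.1 gives $\beta\ge2\epsilon$, so Lemma 4.1 applies. Given $t$, let $k=\lfloor t/(W\Delta)\rfloor$. By Lemma 3.3, the origin is infected at time $t$ if three things hold:

- it lies in a square that is ready at round $k$;
- the cell $(0,kW-1)$ lies in no 2-contour;
- the origin has no recovery in $[kW\Delta,t]$.

The first has probability tending to 1. By Lemma 3.2, the other two fail with total probability at most $e^\Delta\epsilon+\mu W\Delta\le C\mu\log\sigma$. $\Box$

*Proof of Theorem 1.2:* For small $\mu$, both (9) and Theorem 3.1 apply. Let $k$ be as above, and let $\ell$ be the least integer such that $\ell\ge\sqrt\sigma$ and $\ell^2kWe^\Delta\epsilon^{\ell-1}\le1/2$. Then $\ell\sim\log t/\log(1/\epsilon)$, and $\ell^2\le k$ for large $t$.

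By Lemmas 3.2 and 3.4(a), a fixed square of side $\ell$ containing the origin is ready at round $k$ with probability at least $q(\ell)/2$. The other two events in the last proof are increasing, and they hold together with probability at least $1/2$. So $\mathbf P(0\in\eta_t)\ge q(\ell)/4$, and therefore
$$\mathbf P(0\in\eta_t)\ge t^{-\alpha'-o(1)},\qquad\alpha'=\frac{\log\big(1/(c_2p\sqrt\sigma)\big)}{\log(1/\epsilon)} .$$
For $p=\mu^\kappa$, both $\alpha$ and $\alpha'$ tend to $\kappa-1/2$ as $\mu\to0$. $\Box$

## 5 The modified rule

Under the modified rule, a seed on the side of a droplet adds one row rather than two. This affects one estimate in each half of the argument.

*Proof of Theorem 1.3:* In Section 2, merge clusters when they own sites at $\ell^\infty$ distance 1. A site that becomes infected has a horizontal and a vertical infected neighbor. Any horizontal neighbor is at $\ell^\infty$ distance 1 from any vertical one, so all its infected neighbors are still owned by one cluster. Lemmas 2.2, 2.3 and 2.5 are therefore unchanged.

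In a diagram we may now require $y_u$ to be within $\ell^\infty$ distance 1 of $R_u$. For a sliding node, the left side of (2) is then at most 1. So Lemma 2.4(a) holds with $m_u$ in place of $m_u-1$, and $\sum m_u\le2N-s$. The right side of (3) becomes $C^N\sigma^{N-s/2}$. Hence Theorem 2.1 holds with the bound $2(C_1p)^{s/2}$ whenever $C_1p\sigma\le1/2$. Extinction follows as in Section 4.

The infection rule enters Lemmas 3.2–3.4 and 4.1 only through step (B) of Lemma 3.3. That step uses only the fact that an attempt succeeds when one horizontal and one vertical neighbor are infected. So these lemmas remain valid.

In the proof of Theorem 3.1, use layers of thickness one, so that $n_i=i+1$ and $r=\ell-1$. The two durable seeds of each layer are now adjacent to the previous layer, and the layer fills under the modified rule. There are $2\ell-1$ seeds in all, and (6) is replaced by
$$q(\ell)\ge c^\ell\,p\prod_{n<\ell}(cpn)^2\ge(cp^2\sigma)^\ell .$$
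Inequality (7) and the induction following it are unchanged, so $\beta\ge cp^2\sigma$. This exceeds $\epsilon$ when $p=C\mu$ with $C$ large. Lemma 4.1 and the proof of Theorem 1.1(ii) then give survival. $\Box$
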